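\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Berk}{\mathbb{P}_{\cc_K}^{1,\mathrm{an}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}

\title[Branch points via cross-ratios]{Branch points of split degenerate superelliptic curves via cross-ratios: a short proof of a theorem of Yelton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. A split degenerate $p$-cyclic cover of the projective line over a discretely valued field $K$ is uniformized by means of a subgroup of $\PGL_2(K)$ generated by elements of order $p$. The set $S$ of fixed points of the generators maps onto the branch locus $\B$. Settling a corrected form of a conjecture of Gerritzen and van der Put, Yelton showed that if $S$ is optimal, then the tree spanned by $\B$ is obtained from the tree spanned by $S$ by stretching certain parts by a factor of $p$. We give a short proof, valid for every $p$ and every residue characteristic. A cross-ratio of branch points is a product of cross-ratios indexed by the group, and the valuation of each factor is the overlap of two paths. Helly's property for trees shows that only the powers of the generators produce any overlap.
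\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

By a \emph{superelliptic curve} we mean a cyclic cover $C \to \proj^1$ of prime degree $p$. When the ground field is non-archimedean and $C$ has split degenerate reduction, there are two finite subsets of the projective line attached to $C$. One is the branch locus $\B$, and the other is the set $S$ of fixed points of generators of a uniformizing group. Yelton \cite{Y2} determined how the distances between points of $\B$ depend on the distances between points of $S$. The purpose of this paper is to prove his theorem in a simpler way.

\subsection{Background on uniformization} \label{sec intro background}

Let $K$ be a field with a discrete valuation $v$, of characteristic different from $p$ and containing the $p$th roots of unity. Its residue characteristic may equal $p$. We write $\cc_K$ for the completion of an algebraic closure of $K$, extend $v$ to it, and put $\rho = \frac{v(p)}{p-1}$.

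Let $g \geq 1$, let $S = \{a_0, b_0, \dots, a_g, b_g\} \subset \proj^1_K$ have $2g+2$ elements, and let $s_i \in \PGL_2(K)$ be an element of order $p$ fixing $a_i$ and $b_i$. The group $\Gamma_0 = \langle s_0, \dots, s_g \rangle$ is a \emph{$p$-Whittaker group} if it is discontinuous and is the free product of the groups $\langle s_i \rangle$. In that case the words of total exponent divisible by $p$ form a Schottky group $\Gamma \lhd \Gamma_0$ of index $p$. Let $\Omega \subset \proj^1_{\cc_K}$ be the complement of the set of limit points. The Mumford curve $C = \Omega/\Gamma$ is then a $p$-cyclic cover of $\Omega/\Gamma_0 \cong \proj^1$; see \cite{Mu}, \cite[Chapter IX]{GP} and \cite{vS}. We denote the quotient map by
\[
\pi : \Omega \to \Omega/\Gamma_0 \cong \proj^1 .
\]
The branch locus of the cover is $\B = \pi(S)$.

\subsection{Previous results} \label{sec intro previous}

For $p = 2$ and residue characteristic different from $2$, Gerritzen and van der Put conjectured that $S$ and $\B$ have the same ``position'' \cite[p.~282]{GP}. Kadziela \cite{Kad} proved a special case. Yelton showed that the conjecture can fail for a poor choice of generators \cite[\S2.3]{Y2}, but that it holds, in the precise form stated below, when $S$ is \emph{optimal}. He had shown in \cite{Y1} that optimal sets give rise to $p$-Whittaker groups and that every $p$-Whittaker group comes from an optimal set.

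To say what optimality means, let $\Sigma_S$ be the convex hull of $S$ in the Berkovich projective line $\Berk$. Let $\Lambda_{(i)} \subset \Sigma_S$ be the path from $a_i$ to $b_i$, which we call an \emph{axis}. Let $\hat\Lambda_{(i)} \subset \Berk$ be the set of points at distance $\leq \rho$ from $\Lambda_{(i)}$. An optimal set is one which is clustered in $\rho$-separated pairs and admits no good folding. In geometric terms (see \cite[Proposition 3.11, Definition 3.12]{Y1}, and compare their use in the proof of \cite[Lemma 4.9]{Y2}), these two conditions give the following properties.
\begin{enumerate}
\item[(O1)] The sets $\hat\Lambda_{(0)}, \dots, \hat\Lambda_{(g)}$ are pairwise disjoint.
\item[(O2)] If $t \in \langle s_i \rangle \smallsetminus \{1\}$ and both $x$ and $t(x)$ lie in $\Sigma_S$, then $x \in \hat\Lambda_{(i)}$.
\end{enumerate}
Our proof applies to any $p$-Whittaker group whose generators satisfy (O1) and (O2), so the reader may take these properties as the definition of optimality.

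The proof in \cite[\S4]{Y2} finds the leading terms of a theta function near one segment of $\Sigma_S$ in a suitable coordinate, deduces the images of annuli along that segment, and glues the local descriptions together. We know of no other proof of the full theorem. The closest later work is that of van der Put and Top \cite{PT}, for $p = 2$ in residue characteristic different from $2$. They use semistable reductions to study the map from ``restricted'' fixed points in a given configuration to branch points in the same configuration, and they show that it is an \'etale Galois covering. The related question of which branch loci give split degenerate covers is treated in \cite{Br} and \cite{Y3}.

\subsection{The main result} \label{sec intro main}

A \emph{cluster} of a finite set $A \subset \proj^1_K$ is a non-empty intersection of $A$ with a disc in $K$. The \emph{depth} of a cluster $\fs$ with $\#\fs \geq 2$ is $d(\fs) = \min_{z, w \in \fs} v(z - w)$. Each cluster $\fs \neq A \smallsetminus \{\infty\}$ has a \emph{parent} $\fs'$, the smallest cluster strictly containing it. If also $\#\fs \geq 2$, its \emph{relative depth} is $\delta(\fs) = d(\fs) - d(\fs')$. The following two statements are Theorems 1.1 and 1.3 of \cite{Y2}.

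\begin{thm}[cluster version] \label{thm clusters}
Let $S$ be optimal, and suppose that $b_g = \pi(b_g) = \infty$.
\begin{enumerate}[(a)]
\item The bijection $\pi : S \to \B$ induces a bijection from the clusters of $S$ to the clusters of $\B$.
\item Let $\fs$ be a cluster of $S$ with $2 \leq \#\fs \leq 2g$.
\begin{enumerate}[(i)]
\item If $\#\fs$ is odd, then $\delta(\pi(\fs)) = p\,\delta(\fs)$.
\item If $\#\fs$ is even and $v(p) = 0$, then $\delta(\pi(\fs)) = \delta(\fs)$.
\item If $\#\fs$ is even, and neither $\fs$ nor $\fs'$ is a union of two or more proper sub-clusters of even cardinality, then $\delta(\pi(\fs)) = \delta(\fs) + 2v(p)$.
\end{enumerate}
\end{enumerate}
\end{thm}

For points $x, y \in \Berk$ of Type II or III, let $\delta(x, y)$ be the length of the path $[x, y]$ joining them. Let $\mu(x, y)$ be the total length of the part of $[x, y]$ lying in $\bigcup_i \hat\Lambda_{(i)}$.

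\begin{thm}[Berkovich version] \label{thm berk}
Let $S$ be optimal. Then $\pi : S \to \B$ extends to a homeomorphism $\pi_* : \Sigma_S \to \Sigma_\B$ of convex hulls such that
\begin{equation} \label{eq dilation}
\delta(\pi_*(x), \pi_*(y)) = \delta(x, y) + (p - 1)\mu(x, y) \quad \text{for all } x, y \in \Sigma_S \smallsetminus S.
\end{equation}
\end{thm}

\subsection{Outline of the paper} \label{sec intro outline}

In \S\ref{sec berk} we recall three elementary facts about the tree $\Berk$ and reduce Theorem \ref{thm clusters} to Theorem \ref{thm berk}. In \S\ref{sec proof} we prove Theorem \ref{thm berk}. The valuation of a cross-ratio of branch points is a sum, over $\gamma \in \Gamma_0$, of the overlap of one path in $\Sigma_S$ with the $\gamma$-translate of another. Optimality forces $\gamma$ to fix this overlap pointwise. Hence the identity contributes the term $\delta$ in \eqref{eq dilation}, the nontrivial powers of the generators contribute $(p-1)\mu$, and the other elements contribute nothing. The computation is exact and is the same in all residue characteristics. In \S\ref{sec analytic}, which is not needed for either theorem, we check that $\pi_*$ is the map on Berkovich points induced by the uniformization.

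Computing the valuation of a product of cross-ratios by adding up overlaps of paths is an idea of Manin and Drinfeld \cite{MD}, who applied it to the periods of Schottky groups. Lemma \ref{lemma translates} is a fundamental domain statement of the kind familiar from Bass--Serre theory \cite[\S I.4]{Se} and from its applications to discontinuous groups by Herrlich \cite{He} and Kato \cite{Kato}. It takes the place of the metric estimates \cite[Lemma 3.16]{Y1} and \cite[Lemma 4.1]{Y2}. Apart from the background in \S\ref{sec intro background}, the only analytic result we quote in proving the theorems is the convergence of theta products \cite[\S II.2]{GP}.

\section{Paths and convex hulls in the Berkovich projective line} \label{sec berk}

\subsection{Notation and elementary facts} \label{sec berk notation}

We refer to \cite[Chapters 1, 2]{BR} for the Berkovich projective line. As in \cite{Y2}, points of Type IV may be ignored. The remaining points are the elements of $\proj^1_{\cc_K}$ (Type I) and the points $\eta_a(r)$ corresponding to the discs $\{z \in \cc_K \mid v(z - a) \geq r\}$, where $a \in \cc_K$ and $r \in \rr$ (Types II and III). We set $\eta_a(+\infty) = a$ and $\eta_a(-\infty) = \infty$. Thus
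\begin{equation} \label{eq discs}
\eta_a(r) = \eta_b(r') \iff r = r' \leq v(a - b).
\end{equation}

The space $\Berk$ is a tree, on which $\PGL_2(\cc_K)$ acts preserving paths and their lengths. We orient the path $[x, y]$ from $x$ to $y$. The path $[a, \infty]$ consists of the points $\eta_a(r)$, and $r$ parametrizes it by length. Any three points have a \emph{median}, the unique point lying on all three paths between them. We write $x \vee y$ for the median of $x$, $y$ and $\infty$. Since $a \vee x$ is the point of $[a, \infty]$ closest to $x$, we have the following.
\begin{itemize}
\item[$(*)$] If $a \vee x \neq a \vee y$, then $[x, y]$ meets $[a, \infty]$ in the segment $[a \vee x, a \vee y]$ and traverses it in this direction. Otherwise it meets $[a, \infty]$ in at most one point.
\end{itemize}

A subset of $\Berk$ is \emph{convex} if it contains the path between any two of its points. The union of two intersecting convex sets is convex. The convex hull $\Sigma_A$ of a finite set $A$ is the union of the paths joining any one point of $A$ to the others.

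The \emph{overlap} $\langle P, Q \rangle$ of two oriented paths is the length of $P \cap Q$, taken with sign $+$ if $P$ and $Q$ traverse it in the same direction and with sign $-$ otherwise. The \emph{cross-ratio} of four distinct points of $\proj^1_{\cc_K}$ is the $\PGL_2(\cc_K)$-invariant quantity
\[
(z, w; a, b) = \frac{(z - a)(w - b)}{(z - b)(w - a)},
\]
where any factors involving $\infty$ are omitted.

\begin{prop} \label{prop facts}
The following hold in $\Berk$.
\begin{enumerate}[(a)]
\item (Helly's property.) Three convex sets which meet pairwise have a common point.
\item The set of fixed points of any $t \in \langle s_i \rangle \smallsetminus \{1\}$ is $\hat\Lambda_{(i)}$.
\item For distinct $z, w, a, b \in \proj^1_{\cc_K}$, we have $v((z, w; a, b)) = \langle [z, w], [a, b] \rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), choose a point in each of the three pairwise intersections and take their median.

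For (b), we may assume that $t(z) = \zeta z$ with $\zeta$ a primitive $p$th root of unity, so that $v(\zeta - 1) = \rho$. Then $t$ fixes $\eta_c(r)$ if and only if $v(\zeta c - c) \geq r$, that is, $r - v(c) \leq \rho$. The distance from $\eta_c(r)$ to $[0, \infty]$ is $\max\{0, r - v(c)\}$, and the claim follows.

For (c), we may assume that $a = 0$ and $b = \infty$. The left side is then $v(z) - v(w)$. So is the right side, by $(*)$, since $0 \vee z = \eta_0(v(z))$ and $0 \vee w = \eta_0(v(w))$.
\end{proof}

\subsection{From convex hulls to cluster data} \label{sec berk clusters}

The following deduction is essentially that of \cite[\S3.3]{Y2}.

\begin{prop} \label{prop berk implies clusters}
Theorem \ref{thm clusters} follows from Theorem \ref{thm berk}.
\end{prop}

\begin{proof}
The clusters of $S$ are the sets $\{a \in S \mid x \in [a, \infty]\}$ for $x \in \Sigma_S \smallsetminus \{\infty\}$, and likewise for $\B$. The homeomorphism $\pi_*$ preserves paths and fixes $\infty$, which gives part (a).

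For a cluster $\fc$, put $\eta_\fc = \bigvee_{a \in \fc} a$, so that $\pi_*(\eta_\fc) = \eta_{\pi(\fc)}$. If $\fc$ has a parent, put $E_\fc = [\eta_\fc, \eta_{\fc'}]$. The relative depth of $\fs$ is the length of $E_\fs$, so \eqref{eq dilation} gives
\[
\delta(\pi(\fs)) = \delta(\fs) + (p - 1)m, \quad \text{where } m = \mu(\eta_\fs, \eta_{\fs'}).
\]
Removing an interior point of $E_\fc$ cuts $\Sigma_S$ into exactly two pieces, which contain $\fc$ and $S \smallsetminus \fc$ respectively. Hence $\Lambda_{(i)}$ contains $E_\fc$ if exactly one of $a_i, b_i$ lies in $\fc$, and it misses the interior of $E_\fc$ otherwise. By (O1), the first case occurs for at most one $i$. So $E_\fc$ lies in an axis if $\#\fc$ is odd, and its interior meets no axis if $\#\fc$ is even. Thus $m = \delta(\fs)$ in case (i), and $m = 0$ in case (ii), where $\rho = 0$.

In case (iii), each of $\fs$ and $\fs'$ is the parent of a cluster of odd cardinality, possibly a singleton. So both endpoints of $E_\fs$ lie on axes. These axes are distinct, since the interior of $E_\fs$ meets no axis, and so $\delta(\fs) > 2\rho$ by (O1). A path from an interior point of $E_\fs$ to an axis stays in $\Sigma_S$ and therefore passes through an endpoint of $E_\fs$. Hence the points of $E_\fs$ within distance $\rho$ of an axis are those within distance $\rho$ of an endpoint. This gives $m = 2\rho$, that is, $(p-1)m = 2v(p)$.
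\end{proof}

\section{Proof of the main theorem} \label{sec proof}

From now on $S$ is optimal, and we write $\Sigma$ for $\Sigma_S$.

\subsection{Translates of the convex hull} \label{sec proof translates}

Each $\gamma \in \Gamma_0 \smallsetminus \{1\}$ is uniquely a \emph{reduced word} $t_1 \cdots t_n$, where $t_k \in \langle s_{i_k} \rangle \smallsetminus \{1\}$ and $i_k \neq i_{k+1}$. To this word we attach the chain of convex sets
\begin{equation} \label{eq chain}
\Sigma_0 = \Sigma, \qquad \Sigma_k = t_1 \cdots t_k(\Sigma) \quad (1 \leq k \leq n).
\end{equation}
Consecutive members of the chain meet, because $t_k$ fixes $a_{i_k} \in \Sigma$.

\begin{lemma} \label{lemma translates}
Let $\gamma \in \Gamma_0 \smallsetminus \{1\}$, and suppose that both $x$ and $\gamma(x)$ lie in $\Sigma$. Then $\gamma \in \langle s_i \rangle$ and $x \in \hat\Lambda_{(i)}$ for some $i$. In particular, $\gamma(x) = x$.
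\end{lemma}

\begin{proof}
By (O2) and Proposition \ref{prop facts}(b), it suffices to show that $\Sigma_0 \cap \Sigma_n = \varnothing$ for every reduced word of length $n \geq 2$. Take a counterexample with $n$ minimal. The three convex sets $\Sigma_0$, $\Sigma_1 \cup \dots \cup \Sigma_{n-1}$ and $\Sigma_n$ meet pairwise. By Helly's property, there is a point $y \in \Sigma_0 \cap \Sigma_k \cap \Sigma_n$ for some $k$ with $0 < k < n$. Minimality, applied to the words $t_1 \cdots t_k$ and $t_{k+1} \cdots t_n$, forces $k = n - k = 1$. Put $u = t_1^{-1}(y)$. Then $u$, $t_1(u)$ and $t_2^{-1}(u)$ all lie in $\Sigma$. So (O2) gives $u \in \hat\Lambda_{(i_1)} \cap \hat\Lambda_{(i_2)}$, which contradicts (O1).
\end{proof}

The next statement is known (see \cite[\S3]{vS} and \cite[Corollary 4.3]{Y2}) and is presupposed by the statement of the main theorem. We include a proof for completeness.

\begin{cor} \label{cor S in Omega}
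The points of $S$ lie in distinct $\Gamma_0$-orbits and belong to $\Omega$.
\end{cor}

\begin{proof}
The first claim is immediate from Lemma \ref{lemma translates}. For the second, let $a \in \{a_i, b_i\}$. Choose $x \in \Lambda_{(i)}$ of Type II so that the component $U$ of $\Berk \smallsetminus \{x\}$ containing $a$ contains no other point of $S$. Note that $s_i(U) = U$, and that a convex set avoiding $x$ either lies in $U$ or misses $U$.

Let $\gamma \notin \langle s_i \rangle$. We claim that $\gamma(\Sigma)$ misses $U$. As $s_i(U) = U$, we may assume for this purpose that $i_1 \neq i$ in \eqref{eq chain}. The convex set $\Sigma_1 \cup \dots \cup \Sigma_n$ then avoids $x$, by Lemma \ref{lemma translates} and (O1), and it contains $a_{i_1} \notin U$. This proves the claim. Applying it to $\gamma$ and $\gamma^{-1}$, we get $\gamma(a) \notin U$ and $x \notin \gamma(U)$, so the convex set $\gamma(U)$ misses $U$. Hence any given point is sent into $U$ by at most $p$ elements of $\Gamma_0$, and $a$ is not a limit point.
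\end{proof}

\subsection{Theta functions and cross-ratios} \label{sec proof theta}

We use the following result of \cite[\S II.2]{GP}. Suppose that $\infty \in \Omega$ and that $a, b \in \Omega$ lie outside the $\Gamma_0$-orbit of $\infty$. Then the factors of
\[
\Theta(z) = \prod_{\gamma \in \Gamma_0} \frac{z - \gamma(a)}{z - \gamma(b)}
\]
tend to $1$ uniformly on affinoid subsets of $\Omega$, and $\Theta$ is a meromorphic function on $\Omega$ whose divisor is the sum of the divisors of its factors. (The statement for Schottky groups suffices, since $\Theta$ is a product of $p$ theta functions for $\Gamma$.) It is classical that $\Theta$ is a coordinate on $\Omega/\Gamma_0$; see \cite[\S IX.2]{GP} and \cite{vS}. We state this in terms of cross-ratios and recall the argument.

\begin{prop} \label{prop product}
If $z, w, a, b \in \Omega$ lie in four distinct $\Gamma_0$-orbits, then
\begin{equation} \label{eq product}
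(\pi(z), \pi(w); \pi(a), \pi(b)) = \prod_{\gamma \in \Gamma_0} (z, w; \gamma(a), \gamma(b)).
\end{equation}
\end{prop}

\begin{proof}
After a change of coordinate, $\infty$ lies in $\Omega$ and outside the four orbits. The right side is then $\Theta(z)/\Theta(w)$. Replacing $(z, w)$ by $(s_i(z), s_i(w))$ only permutes its factors, so $\Theta \circ s_i = c_i \Theta$ for a constant $c_i$. In a suitable coordinate at $a_i$, the map $s_i$ is multiplication by a $p$th root of unity $\zeta$. Comparing leading terms there gives $c_i = \zeta^e$, where
\[
e = \mathrm{ord}_{a_i} \Theta = \#\{\gamma \mid \gamma(a) = a_i\} - \#\{\gamma \mid \gamma(b) = a_i\}.
\]
Both sets are unions of cosets of $\langle s_i \rangle$, so $p \mid e$ and $c_i = 1$. Thus $\Theta = f \circ \pi$ for a rational function $f$. The order of the zero of $\Theta$ at $a$ is the order of the stabilizer of $a$, which is the ramification index of $\pi$ at $a$. The same holds for the pole at $b$. So $f$ has divisor $(\pi(a)) - (\pi(b))$, and $f(\pi(z))/f(\pi(w))$ is the left side of \eqref{eq product}.
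\end{proof}

\subsection{Distances between branch points} \label{sec proof distances}

Theorem \ref{thm berk} is unaffected by changes of coordinate on the source and target of $\pi$. We therefore assume that $b_g = \pi(b_g) = \infty$, and we put $S^\circ = S \smallsetminus \{\infty\}$. Write
\[
\delta^*(x, y) = \delta(x, y) + (p - 1)\mu(x, y).
\]
This is the length of $[x, y]$ when the parts inside the sets $\hat\Lambda_{(i)}$ are counted $p$ times, so it is additive along paths.

Fix a point $o \in \Sigma \smallsetminus S$. For $x \in \Sigma \smallsetminus S$, define $h(x) = \delta^*(x, u) - \delta^*(o, u)$, where $u \neq \infty$ is any point of $[x \vee o, \infty]$. By additivity, this does not depend on $u$, and
\begin{equation} \label{eq height}
h(x) - h(y) = \delta^*(x, y) \quad \text{whenever } x, y \in \Sigma \smallsetminus S \text{ and } y \in [x, \infty].
\end{equation}

\begin{prop} \label{prop distances}
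After adding a constant to $h$, we have
\[
v(\pi(a) - \pi(b)) = h(a \vee b) \quad \text{for all distinct } a, b \in S^\circ.
\]
\end{prop}

\begin{proof}
Let $a, b, c \in S^\circ$ be distinct. By Corollary \ref{cor S in Omega}, we may apply \eqref{eq product} to $(b, c; a, \infty)$. The factors tend to $1$, so we may take valuations term by term. Proposition \ref{prop facts}(c) gives
\begin{equation} \label{eq sum}
v(\pi(b) - \pi(a)) - v(\pi(c) - \pi(a)) = \sum_{\gamma \in \Gamma_0} \big\langle [b, c], \gamma([a, \infty]) \big\rangle.
\end{equation}

Put $I = [b, c] \cap [a, \infty]$. Both paths lie in $\Sigma$, so by Lemma \ref{lemma translates}, any point of $[a, \infty]$ which $\gamma$ sends into $[b, c]$ is fixed by $\gamma$. Hence $[b, c] \cap \gamma([a, \infty])$ is the set of points of $I$ fixed by $\gamma$. By the same lemma and Proposition \ref{prop facts}(b),
\[
[b, c] \cap \gamma([a, \infty]) =
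\begin{cases}
I & \text{if } \gamma = 1, \\
I \cap \hat\Lambda_{(i)} & \text{if } \gamma \in \langle s_i \rangle \smallsetminus \{1\}, \\
\varnothing & \text{otherwise.}
\end{cases}
\]
As $\gamma$ fixes this set pointwise, the paths $\gamma([a, \infty])$ and $[a, \infty]$ traverse it in the same direction. So the sum in \eqref{eq sum} is the $\delta^*$-length of $I$, taken with the sign of $\langle [b, c], [a, \infty] \rangle$. By $(*)$ and \eqref{eq height}, this equals $h(a \vee b) - h(a \vee c)$.

The quantity $v(\pi(a) - \pi(b)) - h(a \vee b)$ is symmetric in $a$ and $b$, and we have shown that it is unchanged when $b$ is replaced by $c$. It is therefore constant.
\end{proof}

\subsection{The image of the convex hull} \label{sec proof hull}

We normalize $h$ as in Proposition \ref{prop distances}, and we extend it to $\Sigma$ by setting $h(\infty) = -\infty$ and $h(a) = +\infty$ for $a \in S^\circ$.

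\begin{proof}[Proof of Theorem \ref{thm berk}]
Let $a \in S^\circ$. By \eqref{eq height} and the inequalities $\delta \leq \delta^* \leq p\delta$, the function $h$ maps $[a, \infty]$ homeomorphically onto $\rr \cup \{\pm\infty\}$. Hence
\[
\varphi_a : [a, \infty] \to [\pi(a), \infty], \qquad x \mapsto \eta_{\pi(a)}(h(x)),
\]
is a homeomorphism which agrees with $\pi$ at the endpoints and carries $\delta^*$ to $\delta$. For distinct $a, b \in S^\circ$ and points $x \in [a, \infty]$ and $y \in [b, \infty]$, Proposition \ref{prop distances} and \eqref{eq discs} give
\[
x = y \iff h(x) = h(y) \leq h(a \vee b) = v(\pi(a) - \pi(b)) \iff \varphi_a(x) = \varphi_b(y).
\]
So the maps $\varphi_a$ together define a bijection $\pi_*$ from $\Sigma = \bigcup_a [a, \infty]$ to $\Sigma_\B = \bigcup_a [\pi(a), \infty]$. It is a homeomorphism, as these are finite unions of closed sets. In particular, it maps $[x, y]$ onto $[\pi_*(x), \pi_*(y)]$. The point $x \vee y$ divides $[x, y]$ into two segments, each contained in some path $[a, \infty]$. Adding the lengths of their images gives \eqref{eq dilation}.
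\end{proof}

\section{Comparison with the map induced by the uniformization} \label{sec analytic}

In \cite{Y2}, the homeomorphism is obtained by extending a theta function to points of Types II and III. The computation above shows that our construction gives this natural extension. For $x \in \Berk$, let $v_x$ denote the corresponding semivaluation. The limit points of $\Gamma_0$ form a compact set of points of Type I. On its complement in $\Berk$, which contains $\Sigma$, the analytic map $\pi$ induces a continuous map $\pi^{\mathrm{an}}$ satisfying $v_{\pi^{\mathrm{an}}(x)}(f) = v_x(f \circ \pi)$ for rational functions $f(T)$.

\begin{prop} \label{prop analytic}
The restriction of $\pi^{\mathrm{an}}$ to $\Sigma$ is $\pi_*$.
\end{prop}

\begin{proof}
Let $a, c \in S^\circ$ be distinct, and let $x$ be an interior point of $[a, \infty]$. Regard \eqref{eq product} for $(z, c; a, \infty)$ as an identity of meromorphic functions of $z$. By uniform convergence on affinoids, we may apply $v_x$ factor by factor. As in Proposition \ref{prop facts}(c), the factor indexed by $\gamma$ has valuation $\langle [x, c], \gamma([a, \infty]) \rangle$. The evaluation of the sum in \eqref{eq sum} applies with $x$ in place of $b$, and it gives
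\[
v_x(\pi - \pi(a)) = v(\pi(c) - \pi(a)) + h(x) - h(a \vee c) = h(x).
\]
The function $y \mapsto v_y(T - \pi(a))$ is locally constant off $[\pi(a), \infty]$, whereas $h$ is strictly monotone on $[a, \infty]$. By continuity, $\pi^{\mathrm{an}}(x)$ must lie on $[\pi(a), \infty]$. So it equals $\eta_{\pi(a)}(h(x)) = \pi_*(x)$.
\end{proof}

\begin{rmk} \label{rmk necessary}
The map $\pi^{\mathrm{an}}$ is $\Gamma_0$-invariant. By Proposition \ref{prop facts}(b), it can therefore be injective on $\Sigma_S$ only if (O2) holds. So for generators of a $p$-Whittaker group satisfying (O1), property (O2) is necessary and sufficient for the uniformization to map $\Sigma_S$ homeomorphically onto $\Sigma_\B$.
\end{rmk}

\end{document}
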